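\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\co}{\operatorname{co}}
\newcommand{\bary}{\operatorname{bar}}
\newcommand{\cen}{\operatorname{cen}}

\title{A Short Proof of Sharp Stability for the\\
Pr\'ekopa-Leindler and Borell-Brascamp-Lieb Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Figalli, van Hintum, and Tiba proved that two functions with deficit $\delta$ in the Borell-Brascamp-Lieb inequality, for any exponent $p>-1/n$, lie within $O(\sqrt\delta)$ in $L^1$ of translates of one $p$-concave function. We give a short proof of this theorem in full generality. Earlier proofs build on the sharp stability of the Brunn-Minkowski inequality for arbitrary sets. Ours needs only qualitative stability, together with the sharp estimate for convex bodies. The main step discards mass $O(\delta)$ from two hypographs and then shows, by Brouwer's fixed point theorem, that the Minkowski combination of what remains contains the interior of its convex hull.
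\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A stability theorem for a geometric inequality says that near equality forces proximity to an extremizer. It is sharp when it identifies the correct power of the deficit. For the Brunn-Minkowski inequality and its functional forms (see \cite{Gar02} for background), the sharp theorems are recent and their proofs are long. We show that the sharp $L^1$ estimates follow quickly from two older results.

\subsection{The Brunn-Minkowski inequality}

For nonempty measurable $X,Y\subset\R^d$ and $\lambda\in(0,1)$, the Brunn-Minkowski inequality reads
\[
|\lambda X+(1-\lambda)Y|^{1/d}\geq\lambda|X|^{1/d}+(1-\lambda)|Y|^{1/d}.
\]
Its sharp stability for convex bodies is due to Figalli, Maggi, and Pratelli.

\begin{thm}[\cite{FMP09}]\label{FMP}
Let $t_0\in(0,1/2]$ and $t\in[t_0,1-t_0]$. If $X,Y\subset\R^d$ are convex bodies of equal volume with $|tX+(1-t)Y|\leq(1+\delta)|X|$, then $|X\triangle(Y+z)|\leq C_{d,t_0}\sqrt\delta\,|X|$ for some $z\in\R^d$.
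\end{thm}

For arbitrary sets, Christ \cite{Chr12} proved qualitative stability, and Figalli and Jerison obtained a rate with a very small exponent. We use their theorem with no rate at all.

\begin{thm}[{\cite[Theorem 1.3]{FJ17}}]\label{FJ}
Given $d\geq2$, $\lambda\in(0,1)$, and $\eta>0$, there is $\eps>0$ with the following property. Let $X,Y\subset\R^d$ be measurable sets of positive finite measure such that $|X|$, $|Y|$, and $|\lambda X+(1-\lambda)Y|$ are within a factor $1+\eps$ of each other. Then, after translating $X$ and $Y$, there is a convex set $K\supset X\cup Y$ of finite measure with $|K\setminus X|+|K\setminus Y|\leq\eta|K|$.
\end{thm}

The sharp rate for arbitrary sets was found by Figalli, van Hintum, and Tiba \cite{FvHT23,FvHT24}. We do not use that result. Its $L^1$ form is the special case of Theorem~\ref{main} in which the functions are indicators.

\subsection{The Pr\'ekopa-Leindler and Borell-Brascamp-Lieb inequalities}

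For $a,b>0$ put $M_{\lambda,p}(a,b)=(\lambda a^p+(1-\lambda)b^p)^{1/p}$, read as $a^\lambda b^{1-\lambda}$ when $p=0$. Put $M_{\lambda,p}(a,b)=0$ if $ab=0$. These means are nondecreasing in $p$.

\begin{defn}
Fix $\lambda\in(0,1)$. Integrable functions $f,g,h\colon\R^n\to\R_{\geq0}$ form a \emph{$p$-triple} if
\[
h(\lambda x+(1-\lambda)y)\geq M_{\lambda,p}(f(x),g(y))\qquad\text{for all }x,y\in\R^n.
\]
A function $\ell\geq0$ is \emph{$p$-concave} if this inequality holds with $f=g=h=\ell$ for every $\lambda\in(0,1)$.
\end{defn}

The Borell-Brascamp-Lieb inequality \cite{Bor75,BL76} states that, for $p>-1/n$, every $p$-triple satisfies
\begin{equation}\label{BBL}
\int h\,dx\geq M_{\lambda,p/(1+np)}\left(\int f\,dx,\int g\,dx\right).
\end{equation}
The case $p=0$ is the Pr\'ekopa-Leindler inequality. Dubuc \cite{Dub77} described the equality cases. Stability estimates with weaker exponents, or for special classes of functions, appear in \cite{BB10,BD21,BFR23,FR24,GS17,RS17}.

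\subsection{Main results}

We reprove the main theorem of Figalli, van Hintum, and Tiba \cite{FvHT25}.

\begin{thm}\label{main}
Fix $n\in\mathbb N$, $\lambda\in(0,1/2]$, and $p\in(-1/n,\infty)$. Suppose that
\begin{itemize}
\item $(f,g,h)$ is a $p$-triple on $\R^n$,
\item $\int f\,dx=\int g\,dx$, and
\item $\int h\,dx\leq(1+\delta)\int f\,dx$, where $\delta\geq0$.
\end{itemize}
Then there are a $p$-concave function $\ell$ and a vector $v\in\R^n$ with
\[
\|f-\ell\|_1+\|g(\cdot+v)-\ell\|_1=O_{n,\lambda,p}\big(\sqrt\delta\big)\int f\,dx.
\]
\end{thm}

The proof in \cite{FvHT25} compares $f$ with $g$ in dimension one, then in dimension two, and then in general through a partition into narrow cones. It constructs $\ell$ by analyzing the faces and edges of a $p$-concave hull. Machado and Ramos \cite{MR26} recently gave a simpler proof for $p=0$. For general functions, both proofs rely on the sharp Brunn-Minkowski stability of \cite{FvHT23}.

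We establish concavity first, and compare $f$ with $g$ only when their hypographs are convex. The argument is complete given Theorems~\ref{FMP} and~\ref{FJ} and classical facts. We do not pursue the dependence of the constant on $\lambda$, which \cite{FvHT25,MR26} determine when one input is concave in the appropriate sense.

Several ingredients come from earlier work. From \cite{FvHT25} we take:
\begin{itemize}
\item the idea of ``shaving'', that is, passing to a minimal object for a penalized deficit (compare also Petridis \cite{Pet12});
\item the matching of levels by mass in Lemma~\ref{layers}, and the use of a homothety towards a highest point in Lemma~\ref{centre};
\item the dyadic chaining of translations in Section~\ref{sec:concave}, including Lemma~\ref{compare}(ii);
\item the passage through $\min\{f,g\}$ below.
\end{itemize}
Applying Brunn-Minkowski stability to truncated epigraphs in $\R^{n+1}$ is an idea of \cite{MR26}. What appears to be new is Proposition~\ref{convexsum}: shaving makes the sumset convex, up to its boundary. Its proof is modelled on the classical fact that the barycenters of the exponential tilts of a compactly supported measure fill the interior of the convex hull of its support.

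\subsection{Proof of Theorem~\ref{main}}

From now on $n,\lambda,p$ are as in Theorem~\ref{main}. Constants in $O(\cdot)$, $\Omega(\cdot)$, and $\Theta(\cdot)$, and the meaning of ``sufficiently small'', depend only on these parameters.

The first of our two steps replaces the functions by $p$-concave ones at linear cost. For $f=g$ this estimate is due to \cite{FvHT25}.

\begin{thm}\label{linear}
Let $(f,g,h)$ be a $p$-triple with $\int f=\int g=1$ and $\int h\leq1+\delta$, where $\delta>0$ is sufficiently small. Assume that $p\leq0$ or $f=g$. Then there is a $p$-triple $(\tilde f,\tilde g,\tilde h)$ such that
\begin{itemize}
\item $\tilde f$ and $\tilde g$ are $p$-concave, upper semicontinuous, and compactly supported,
\item $\int\tilde f=\int\tilde g=1$ and $\int\tilde h\leq1+O(\delta)$, and
\item $\|f-\tilde f\|_1+\|g-\tilde g\|_1=O(\delta)$.
\end{itemize}
\end{thm}

The second step treats $p$-concave functions.

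\begin{thm}\label{concave}
Let $p<0$, and let $(f,g,h)$ be a $p$-triple with $\int f=\int g=1$ and $\int h\leq1+\delta$, where $\delta>0$. If $f$ and $g$ are $p$-concave, upper semicontinuous, and compactly supported, then $\|f-g(\cdot+v)\|_1=O(\sqrt\delta)$ for some $v\in\R^n$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\int f=1$ and that $\delta$ is sufficiently small, since $\ell=0$ works if $\int f=0$ or $\delta=\Omega(1)$. We may also assume that $\delta>0$. Indeed, the classical case $\delta=0$ follows by letting $\delta\to0$: the translations stay bounded, and an $L^1$ limit of $p$-concave functions agrees a.e.\ with a $p$-concave function.

Suppose that $p\leq0$, and apply Theorem~\ref{linear}. By monotonicity of means, $(\tilde f,\tilde g,\tilde h)$ satisfies the hypotheses of Theorem~\ref{concave} with exponent $\min\{p,-1/(2n)\}$ and deficit $O(\delta)$. Hence $\ell=\tilde f$ works.

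Suppose that $p>0$. A $p$-triple is a $0$-triple, so by the previous case we may translate $g$ and $h$ to get $\|f-g\|_1=O(\sqrt\delta)$. Let $k=\min\{f,g\}$. Then $\int k=1-O(\sqrt\delta)$, and $(k,k,h)$ is a $p$-triple. After dividing this triple by $\int k$, we apply Theorem~\ref{linear} with deficit $O(\sqrt\delta)$. It gives a $p$-concave function within $O(\sqrt\delta)$ of $k$, and therefore of $f$ and $g$.
\end{proof}

\subsection{Structure of the paper}

Section~\ref{sec:notation} translates functions into sets, and Section~\ref{sec:prelim} contains two lemmas used in both steps. Sections~\ref{sec:overview} and~\ref{sec:linear} outline and prove Theorem~\ref{linear}. Section~\ref{sec:concave} proves Theorem~\ref{concave}.

\section{Notation}\label{sec:notation}

Put $d=n+1$, $M_s=M_{\lambda,s}$, and $X\oplus Y=\lambda X+(1-\lambda)Y$. We write $\co(X)$ for the convex hull, $\bary(X)$ for the Lebesgue barycenter, $\Ball(z,\rho)$ for an open ball, and $o$ for the origin. Points of $\R^d$ are $z=(x,\tau)$, and the $\tau$-direction is called vertical.

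\begin{defn}
For $t>0$ let $\varphi(t)=t^p/p$, or $\varphi(t)=\log t$ if $p=0$. On the open convex set $U=\R^n\times\varphi((0,\infty))$ define
\[
w(x,\varphi(t))=t^{1-p},\qquad d\mu=w(z)\,dz.
\]
The \emph{hypograph} of $f\geq0$ is $\Gamma_f=\{(x,\varphi(t)):0<t\leq f(x)\}\subset U$.
\end{defn}

In the coordinates $(x,t)$ we have $d\mu=dx\,dt$, so $\mu(\Gamma_f)=\int f$. The function $\varphi$ is increasing, and $\varphi(M_p(a,b))=\lambda\varphi(a)+(1-\lambda)\varphi(b)$. Hence a $p$-triple satisfies $\Gamma_f\oplus\Gamma_g\subset\Gamma_h$, and $f$ is $p$-concave exactly when $\Gamma_f$ is convex.

The weight $w$ is a monotone function of $\tau$. Let $e_*$ be a vertical unit vector along which it is nondecreasing. If $p\leq0$, then
\begin{equation}\label{weight}
w(\lambda z+(1-\lambda)z')=M_{-\gamma}(w(z),w(z')),\qquad\text{where }\gamma=\frac{|p|}{1+|p|}<\frac1d.
\end{equation}
The last inequality is the assumption $p>-1/n$.

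\begin{defn}
Let $A\subset U$ be $\sigma$-compact with $m=\mu(A)\in(0,\infty)$. For $q\in(0,1)$ define $r_A(q)>0$ and the \emph{layer} $A^q$ by
\[
\int_A(w-r_A(q))_+\,dz=qm,\qquad A^q=A\cap\{w>r_A(q)\}.
\]
\end{defn}

The function $r\mapsto\int_A(w-r)_+\,dz$ is convex, with right derivative $-|A\cap\{w>r\}|$. Thus $r_A$ is convex and decreasing, and $r_A'(q)=-m/|A^q|$ a.e. The definition and the layer-cake formula give
\begin{equation}\label{cake}
\mu(A^q)\geq qm,\qquad|A^q|\leq\frac m{r_A(q)},\qquad w\mathbf 1_A=m\int_0^1\frac{\mathbf 1_{A^q}}{|A^q|}\,dq\quad\text{a.e.}
\end{equation}

\section{Preliminary results}\label{sec:prelim}

In this section $p\leq0$. For $\sigma$-compact $X,Y\subset\R^d$ of positive finite measure, set
\[
\Delta(X,Y)=\frac{|X\oplus Y|}{M_\gamma(|X|,|Y|)}-1.
\]
This quantity controls both the Brunn-Minkowski deficit and the mismatch of the volumes.

\begin{lem}\label{Delta}
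We have $\Delta=\Delta(X,Y)\geq0$. If $\Delta$ is sufficiently small, then $|Y|$ and $|X\oplus Y|$ are both $(1+O(\sqrt\Delta))|X|$. If moreover $X$ and $Y$ are convex, then $|X\triangle(Y+z)|=O(\sqrt\Delta)|X|$ for some $z\in\R^d$.
\end{lem}

\begin{lem}\label{layers}
If $A,B\subset U$ are $\sigma$-compact and $\mu(A)=\mu(B)=m\in(0,\infty)$, then
\[
\mu(A\oplus B)\geq m+m\int_0^1\Delta(A^q,B^q)\,dq.
\]
\end{lem}

\subsection{Proof of Lemmas}

\begin{proof}[Proof of Lemma~\ref{Delta}]
Write
\[
1+\Delta=\frac{|X\oplus Y|}{M_{1/d}(|X|,|Y|)}\,R\left(\frac{|Y|}{|X|}\right),\qquad R(y)=\frac{M_{1/d}(1,y)}{M_\gamma(1,y)}.
\]
The first factor is at least $1$ by Brunn-Minkowski. Since $\gamma<1/d$, we have $R(y)>1$ for $y\neq1$ and $R''(1)>0$, and the limits of $R$ at $0$ and $\infty$ lie in $(1,\infty]$. So $R(y)\geq1+\Omega(\min\{1,(y-1)^2\})$, which proves the first two assertions.

For the third, let $\rho=(|Y|/|X|)^{1/d}=1+O(\sqrt\Delta)$ and $t=\lambda/(\lambda+(1-\lambda)\rho)$. The first factor equals $|tX+(1-t)\rho^{-1}Y|/|X|$, and it is at most $1+\Delta$. Apply Theorem~\ref{FMP} to $X$ and $\rho^{-1}Y$. Finally, $Y$ and a suitable translate of $\rho^{-1}Y$ are nested, so they differ in measure $O(\sqrt\Delta)|X|$.
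\end{proof}

\begin{proof}[Proof of Lemma~\ref{layers}]
Let $u(q)=M_{-\gamma}(r_A(q),r_B(q))$, a decreasing and locally Lipschitz function. By \eqref{weight}, $A^q\oplus B^q\subset\{w>u(q)\}$. Since $M_{-\gamma}$ is concave and $1$-homogeneous, $\nabla M_{-\gamma}(a)\cdot b\geq M_{-\gamma}(b)$ for all $a,b\in(0,\infty)^2$. Hence, for a.e.\ $q$,
\[
-u'(q)\geq M_{-\gamma}\left(\frac m{|A^q|},\frac m{|B^q|}\right)=\frac m{M_\gamma(|A^q|,|B^q|)}.
\]
Insert this into
\[
\mu(A\oplus B)=\int_0^\infty|(A\oplus B)\cap\{w>r\}|\,dr\geq\int_0^1|A^q\oplus B^q|\,(-u'(q))\,dq.\qedhere
\]
\end{proof}

\section{Theorem~\ref{linear}: structure of the proof}\label{sec:overview}

We work with compact sets $A\subset\Gamma_f$ and $B\subset\Gamma_g$ that carry almost all the mass.
\begin{enumerate}
\item Cut $A$ and $B$ by parallel hyperplanes into caps of equal mass. If the relative deficit of the caps exceeds a fixed constant $\eps$, discard them. This lowers the total deficit by at least $\eps$ times the mass removed, so at most $O(\delta/\eps)$ is ever removed.
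\item Afterwards every such pair of caps is nearly extremal, however small the caps are. By qualitative stability, a suitably defined centre of the pair lies in the sumset.
\item This centre depends continuously on the caps, and it approaches the supporting hyperplane as the caps shrink. By Brouwer's theorem, the centres cover the interior of the convex hull of the sumset.
\item The convex hulls of the shaved sets therefore define the required $p$-concave functions.
\end{enumerate}

\section{Proof of Theorem~\ref{linear}}\label{sec:linear}

\subsection{Reduction from Theorem~\ref{linear} to Proposition~\ref{convexsum}}

\begin{prop}\label{convexsum}
There is $\eps=\eps_{n,\lambda,p}>0$ with the following property. Let $A,B\subset U$ be compact sets such that
\begin{itemize}
\item $\mu(A)=\mu(B)=m$,
\item $\mu(A\oplus B)\leq m+\delta$, where $0\leq\delta<\eps m$, and
\item $p\leq0$ or $A=B$.
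\end{itemize}
Then there are compact $A'\subset A$ and $B'\subset B$ with $\mu(A')=\mu(B')\geq m-\delta/\eps$ such that $A'\oplus B'$ contains the interior of $\co(A')\oplus\co(B')$.
\end{prop}

\begin{proof}[Proof that Proposition~\ref{convexsum} implies Theorem~\ref{linear}]
Choose compact sets $A\subset\Gamma_f$ and $B\subset\Gamma_g$ of equal mass $m\geq1-\delta$, with $A=B$ if $f=g$. Then $\mu(A\oplus B)\leq\mu(\Gamma_h)\leq m+2\delta$. The proposition gives $A'$ and $B'$ of mass $1-O(\delta)$.

For a convex body $K\subset U$, let $\ell_K(x)=\max\{t:(x,\varphi(t))\in K\}$, with $\max\emptyset=0$. This function is $p$-concave, upper semicontinuous, and compactly supported. Put $K=\co(A')\oplus\co(B')$ and
\[
f_1=\ell_{\co(A')},\qquad g_1=\ell_{\co(B')},\qquad h_1=\ell_K.
\]
These functions form a $p$-triple. The interior of $K$ lies in $A'\oplus B'\subset\Gamma_h$, so $h_1\leq h$ off the boundary of the projection of $K$ to $\R^n$. Hence \eqref{BBL} gives
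\[
M_{p/(1+np)}\left(\int f_1,\int g_1\right)\leq\int h_1\leq1+\delta.
\]
On the other hand, $A'\subset\Gamma_f\cap\Gamma_{f_1}$ gives $\int\min\{f,f_1\}\geq1-O(\delta)$, and similarly for $g$. The mean above is increasing in each variable, with positive partial derivatives at $(1,1)$. So $\int f_1$ and $\int g_1$ are both $1+O(\delta)$, and therefore $\|f-f_1\|_1+\|g-g_1\|_1=O(\delta)$. Take $\tilde f=f_1/\int f_1$, $\tilde g=g_1/\int g_1$, and $\tilde h=h_1/\min\{\int f_1,\int g_1\}$.
\end{proof}

\subsection{Proof of Proposition~\ref{convexsum}}

Call a set \emph{tame} if it is $\sigma$-compact, has positive measure, and lies in a compact subset of $U$.

\begin{defn}
For a tame set $A$, a unit vector $e$, and $s\in(0,1]$, the \emph{cap} $A[e,s]$ is a set $A\cap\{z\cdot e>a\}$ of mass $s\mu(A)$. It is unique up to a null set.
\end{defn}

Caps vary continuously. Suppose that the $A_k$ lie in a fixed compact subset of $U$, that $|A_k\triangle A|\to0$, and that $e_k\to e$ and $s_k\to s>0$. Then
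\begin{equation}\label{continuity}
|A_k[e_k,s_k]\,\triangle\,A[e,s]|\to0.
\end{equation}
Indeed, the thresholds $a_k$ can be taken bounded. Since hyperplanes are null, each of their limit points is a threshold for $A[e,s]$.

The next lemma is the only part of the argument that depends on Theorem~\ref{FJ}. We prove it in Section~\ref{sec:centre}.

\begin{lem}\label{centre}
There are $\theta,\eps\in(0,1)$, depending only on $n,\lambda,p$, such that the \emph{centre} $\cen(A):=\bary(A[e_*,\theta])$ has the following property. Let $A,B$ be tame, with $\mu(A)=\mu(B)=m$ and $\mu(A\oplus B)\leq(1+\eps)m$. If $p\leq0$ or $A=B$, then
\[
\lambda\cen(A)+(1-\lambda)\cen(B)\in A\oplus B.
\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{convexsum}]
Take $\eps$ from Lemma~\ref{centre}.

\emph{Step 1: shaving.} Consider pairs of compact sets $A'\subset A$ and $B'\subset B$ of equal mass $m'$, with $A'=B'$ if $p>0$. Call such a pair \emph{admissible} if
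\begin{equation}\label{admissible}
\mu(A'\oplus B')-(1+\eps)m'\leq\delta-\eps m.
\end{equation}
The pair $(A,B)$ is admissible. We always have $\mu(A'\oplus B')\geq m'$, by Lemma~\ref{layers} if $p\leq0$ and by $A'\subset A'\oplus A'$ if $p>0$. So admissible pairs satisfy $m'\geq m-\delta/\eps>0$.

Choose a decreasing sequence of admissible pairs in which the mass of the $(k+1)$st is within $1/k$ of the infimum over admissible pairs contained in the $k$th. The intersection $(A',B')$ is admissible and contains no admissible pair of smaller mass. Both properties persist if we replace $A'$ and $B'$ by the supports of $\mu|_{A'}$ and $\mu|_{B'}$, and we do so.

Consider the caps $A'[e,s]$ and $B'[e,s]$, with the same threshold if $p>0$. Their complements $A''\subset A'$ and $B''\subset B'$ are compact and have mass $(1-s)m'<m'$. So $(A'',B'')$ violates \eqref{admissible}, while $(A',B')$ satisfies it. Subtracting gives
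\[
\mu(A'\oplus B')-\mu(A''\oplus B'')<(1+\eps)sm'.
\]
The sets $A'[e,s]\oplus B'[e,s]$ and $A''\oplus B''$ are disjoint, since they lie in complementary half-spaces. Therefore
\begin{equation}\label{goodcaps}
\mu\big(A'[e,s]\oplus B'[e,s]\big)\leq(1+\eps)sm'\qquad\text{for all }e\text{ and all }s\in(0,1].
\end{equation}

\emph{Step 2: the centres cover the interior.} Let $K=\co(A')\oplus\co(B')$, and suppose that $\Ball(z_0,2\rho)\subset K$. By compactness and our choice of supports, there is $\eta\in(0,1)$ such that $\mu(A'\cap\Ball(z,\rho))>\eta m'$ for all $z\in A'$, and likewise for $B'$. Consequently, for every unit vector $e$,
\begin{equation}\label{thin}
A'[e,\eta]\subset\Big\{z:z\cdot e\geq\max_{z'\in A'}z'\cdot e-\rho\Big\},
\end{equation}
and likewise for $B'$.

For $0<|\xi|\leq1$ put $A_\xi=A'[\xi/|\xi|,\,1-(1-\eta)|\xi|]$, and put $A_o=A'$. Define $B_\xi$ in the same way, and let
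\[
P(\xi)=\lambda\cen(A_\xi)+(1-\lambda)\cen(B_\xi).
\]
By \eqref{goodcaps} and Lemma~\ref{centre}, $P$ takes values in $A'\oplus B'$. The sets $A_\xi$ and $B_\xi$ depend continuously on $\xi$ in measure. This follows from \eqref{continuity} for $\xi\neq o$, and it holds at $o$ because their masses tend to $m'$. A second application of \eqref{continuity} shows that $P$ is continuous on the closed unit ball. On the unit sphere, \eqref{thin} gives
\[
e\cdot P(e)\geq\max_{z\in K}z\cdot e-\rho>e\cdot z_0.
\]
If $P$ omitted the value $z_0$, then by Brouwer's theorem the map $\xi\mapsto(z_0-P(\xi))/|z_0-P(\xi)|$ would have a fixed point $e$. This would be a unit vector with $e\cdot P(e)<e\cdot z_0$, a contradiction. Hence $z_0\in A'\oplus B'$.
\end{proof}

\subsection{Proof of Lemma~\ref{centre}}\label{sec:centre}

We start with a version for Lebesgue measure.

\begin{lem}\label{deep}
For every $\sigma>0$ there is $\eps'=\eps'_{d,\lambda,\sigma}>0$ with the following property. Let $X,Y$ be tame sets such that $|X|$, $|Y|$, and $|X\oplus Y|$ are within a factor $1+\eps'$ of each other. If $X'\subset X$ and $Y'\subset Y$ are measurable, with $|X'|\geq\sigma|X|$ and $|Y'|\geq\sigma|Y|$, then $\lambda\bary(X')+(1-\lambda)\bary(Y')\in X\oplus Y$.
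\end{lem}

\begin{proof}
Apply Theorem~\ref{FJ} with a small $\eta\leq1/2$, and translate so that $X,Y\subset K$. By John's theorem and affine invariance, we may assume that $\Ball(o,1)\subset K\subset\Ball(o,2d)$. The points of $K$ within distance $s$ of a given supporting hyperplane have volume $O(s)$, whereas $|X'|=\Omega(\sigma)$. So half of $X'$ lies at distance $\Omega(\sigma)$ from this hyperplane, and hence so does $x'=\bary(X')$. The same holds for $y'=\bary(Y')$. Thus $K$ contains $\Ball(x',\rho)$ and $\Ball(y',\rho)$ for some $\rho=\Omega(\sigma)$.

The set of $u\in\Ball(o,\rho)$ for which $x'+(1-\lambda)u\notin X$ or $y'-\lambda u\notin Y$ has measure $O(\eta)$. If $\eta$ is small in terms of $d,\lambda,\sigma$, some $u\in\Ball(o,\rho)$ lies outside this set. It exhibits $\lambda x'+(1-\lambda)y'$ as a point of $X\oplus Y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{centre}]
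The layer $A^q$ is a cap in direction $e_*$, so by \eqref{cake} it contains $A[e_*,\theta]$ up to a null set whenever $q\geq\theta$. In view of Lemma~\ref{deep}, it suffices to find $\theta$ and, for all sufficiently small $\eps$, some $q\geq\theta$ such that
\begin{itemize}
\item[(a)] $|A^q|$, $|B^q|$, and $|A^q\oplus B^q|$ are within a factor $1+O(\sqrt\eps)$ of each other, and
\item[(b)] $|A[e_*,\theta]|=\Omega(|A^q|)$ and $|B[e_*,\theta]|=\Omega(|B^q|)$.
\end{itemize}
Here $\theta$ and the implied constants must not depend on $\eps$.

\emph{Case 1: $p\leq0$.} Let $w_A=\sup_Aw$ and $w_B=\sup_Bw$, and pick $z_0\in A$ with $w(z_0)\geq w_A/2$. By \eqref{weight},
\[
(1+\eps)m\geq\mu(\lambda z_0+(1-\lambda)B)\geq\int_B(1-\lambda)^dM_{-\gamma}(w_A/2,w)\,dz.
\]
As $t\to0$, the ratio $(1-\lambda)^dM_{-\gamma}(1/2,t)/t$ tends to $(1-\lambda)^{d-1/\gamma}>1$, or to $\infty$ if $\gamma=0$. So there is $c=c_{n,\lambda,p}\in(0,1)$ such that the integrand is at least $(1+c)w$ wherever $w\leq cw_A$. We choose $c$ so that this also holds with the roles of $(A,\lambda)$ and $(B,1-\lambda)$ exchanged. Put $\theta=c/16$. For $\eps\leq c/2$ we obtain
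\[
\mu(B\cap\{w>cw_A\})\geq m-\frac{1+\eps}{1+c}\,m\geq4\theta m,
\qquad\text{and likewise}\qquad
\mu(A\cap\{w>cw_B\})\geq4\theta m.
\]
The first bound forces $w_B\geq cw_A$. The second then gives $\int_A(w-c^2w_A/2)_+\,dz\geq2\theta m$. Hence $r_A(q)\geq c^2w_A/2$ for $q\leq2\theta$, and by \eqref{cake},
\[
|A^q|\leq\frac{2m}{c^2w_A},\qquad\text{while}\qquad|A[e_*,\theta]|\geq\frac{\theta m}{w_A}.
\]
The same argument applies to $B$, so (b) holds for every $q\in[\theta,2\theta]$. By Lemma~\ref{layers}, one such $q$ has $\Delta(A^q,B^q)\leq\eps/\theta$, and Lemma~\ref{Delta} gives (a).

\emph{Case 2: $p>0$ and $A=B$.} Put $\theta=1/2$ and $D=(A\oplus A)\setminus A$, so that $\mu(D)\leq\eps m$. The sets $\{w>r\}$ are convex, so $(A^q\oplus A^q)\setminus A^q\subset D\cap\{w>r_A(q)\}$. Substituting $r=r_A(q)$ gives
\[
\int_0^1\frac{|(A^q\oplus A^q)\setminus A^q|}{|A^q|}\,dq\leq\frac1m\int_0^\infty|D\cap\{w>r\}|\,dr\leq\eps.
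\]
Thus some $q\geq1/2$ satisfies $|A^q\oplus A^q|\leq(1+2\eps)|A^q|$, which gives (a).

For (b), let $K$ be the closed convex hull of $A^q$, and let $T=\max_K\tau$. By Theorem~\ref{FJ}, $|K\setminus A^q|\leq2^{-d-1}|K|$ for small $\eps$. Here $\tau>0$ and $w=(p\tau)^\kappa$, with $\kappa=1/p-1$. Shrinking $K$ by a factor $2$ towards a highest point shows that $|K\cap\{\tau\geq T/2\}|\geq2^{-d}|K|$. Hence
\[
m\geq\mu(A^q\cap\{\tau\geq T/2\})=\Omega(T^\kappa|K|).
\]
Let $s\leq1/2$. If $K$ meets $\{\tau<sT\}$, then its height is at least $T/2$. Taking cones over a horizontal section then shows that each such section has $n$-volume at most $2d|K|/T$. So in any case
\[
\mu(K\cap\{\tau<sT\})\leq\frac{2d|K|}T\int_0^{sT}(p\tau)^\kappa\,d\tau=O(s^{1/p})\,m.
\]
Fix $s=\Omega(1)$ so that this is at most $m/4$. Then mass at least $m/4$ of $A[e_*,1/2]$ lies in $\{sT\leq\tau\leq T\}$, where $w=O(T^\kappa)$. Therefore $|A[e_*,1/2]|=\Omega(mT^{-\kappa})=\Omega(|K|)$, which gives (b).
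\end{proof}

\section{Proof of Theorem~\ref{concave}}\label{sec:concave}

The layers of $\Gamma_f$ and $\Gamma_g$ are now convex, so Lemma~\ref{Delta} provides a translation for each pair of layers. We show that the translation of one fixed pair works for all of them.

\subsection{Setup}

Write $N=-1/p>n$. Replacing $f,g,h$ by $a^nf(a\,\cdot),a^ng(a\,\cdot),a^nh(a\,\cdot)$ for a suitable $a>0$, we may assume that $\max f=1$. The highest points of $\Gamma_f$ then have $\tau=-N$. For $s>1$ let
\[
X_s=\Gamma_f\cap\{\tau>-Ns\}=\Gamma_f\cap\{w>s^{-N-1}\},\qquad V(s)=|X_s|.
\]
This is the layer $\Gamma_f^{q(s)}$, where $dq$ is the probability measure
\[
d\nu(s)=(N+1)s^{-N-2}V(s)\,ds\qquad\text{on }(1,\infty).
\]
Let $Y_s=\Gamma_g^{q(s)}$ and $\Delta(s)=\Delta(X_s,Y_s)$. Lemma~\ref{layers} gives $\int\Delta\,d\nu\leq\delta$.

Let $f_s(x)$ and $g_s(x)$ be the lengths of the vertical sections of $X_s$ and $Y_s$ over $x$, and set
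\[
E(s,v)=\min\left\{1,\frac{\|f_s-g_s(\cdot+v)\|_1}{V(s)}\right\},\qquad
\omega(s,v)=\frac{\|f_s-f_s(\cdot+v)\|_1}{V(s)}\leq2.
\]
Integrating the last identity in \eqref{cake} vertically gives $f=\int f_s/\|f_s\|_1\,d\nu$ and $g=\int g_s/\|g_s\|_1\,d\nu$ a.e. Consequently
\begin{equation}\label{target}
\|f-g(\cdot+v)\|_1\leq2\int E(s,v)\,d\nu(s).
\end{equation}
By Fubini, $\|f_s-g_s(\cdot+v)\|_1\leq|X_s\triangle(Y_s-(v,\tau))|$ for every $\tau\in\R$. So Lemma~\ref{Delta}, or the bound $E\leq1$ when $\Delta(s)$ is not small, gives
\begin{equation}\label{onelayer}
\inf_vE(s,v)=O\big(\sqrt{\Delta(s)}\big).
\end{equation}
The triangle inequality shows that $\omega(s,\cdot)$ is even and subadditive, and that
\begin{equation}\label{triangle}
\omega(s,v-v')\leq2E(s,v)+2E(s,v'),\qquad E(s,v)\leq E(s,v')+\omega(s,v-v').
\end{equation}
The next lemma passes information between layers in both directions.

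\begin{lem}\label{compare}
For $1<s\leq s'$ and $v\in\R^n$ we have
\begin{itemize}
\item[(i)] $E(s,v)\leq2\dfrac{V(s')}{V(s)}E(s',v)+O\big(\sqrt{\Delta(s)}\big)$, and
\item[(ii)] $\omega(s',v)\leq d\,\omega(s,v)$.
\end{itemize}
\end{lem}

\subsection{Gluing the translations}

\begin{proof}[Proof of Theorem~\ref{concave}]
Shrinking $X_{s'}$ towards a highest point shows that
\[
V(s)\leq V(s')\leq\left(\frac{s'-1}{s-1}\right)^dV(s)\qquad\text{for }1<s\leq s'.
\]
For $j\geq1$ let $m_j=\nu([2^j,2^{j+1}])$. It follows that $m_j=\Theta(2^{-j(N+1)}V(2^j))$ and
\begin{equation}\label{decay}
m_{j+1}=\Omega(m_j),\qquad m_k=O\big(2^{-(k-j)(N-n)}\big)\,m_j\quad\text{for }k\geq j.
\end{equation}

Put $\delta_j=\delta/m_j$. Choose $s_j\in[2^j,2^{j+1}]$ with $\Delta(s_j)\leq\delta_j$. By \eqref{onelayer}, choose $v_j$ with $E(s_j,v_j)=O(\sqrt{\delta_j})$. Since $V(s_{j+1})=O(V(s_j))$ and $\delta_{j+1}=O(\delta_j)$, Lemma~\ref{compare}(i) gives $E(s_j,v_{j+1})=O(\sqrt{\delta_j})$. By \eqref{triangle} and Lemma~\ref{compare}(ii),
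\[
\omega(s_k,v_j-v_{j+1})\leq d\,\omega(s_j,v_j-v_{j+1})=O\big(\sqrt{\delta_j}\big)\qquad\text{for }k\geq j.
\]
Summing over $j$, and using \eqref{triangle} and \eqref{decay}, we find
\[
E(s_k,v_1)\leq E(s_k,v_k)+\sum_{j<k}\omega(s_k,v_j-v_{j+1})=O\Big(\sum_{j\leq k}\sqrt{\delta_j}\Big)=O\big(\sqrt{\delta_k}\big).
\]

For each $k\geq1$, apply Lemma~\ref{compare}(i) to $s\in(2^{k-1},2^k]$ and $s'=s_k$. The integral of $V(s_k)/V(s)$ against $\nu$ over this interval is $O(2^{-k(N+1)}V(s_k))=O(m_k)$. Hence
\[
\int E(s,v_1)\,d\nu=O\Big(\sum_{k\geq1}m_k\sqrt{\delta_k}+\int\sqrt\Delta\,d\nu\Big)
=O\big(\sqrt\delta\big)\Big(1+\sum_{k\geq1}\sqrt{m_k}\Big).
\]
The last sum is $O(1)$ by \eqref{decay}, because $N>n$. The theorem follows from \eqref{target}.
\end{proof}

\subsection{Proof of Lemma~\ref{compare}}

\begin{proof}
(i) We may assume that $E(s',v)<1$. Let $b=N(s'-s)$, so that $f_s=(f_{s'}-b)_+$, and put $\chi=(g_{s'}-b)_+$. Truncation is $1$-Lipschitz, so
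\[
\|f_s-\chi(\cdot+v)\|_1\leq V(s')E(s',v).
\]
Both $\chi$ and $g_s$ have the form $(\varphi(g)-\text{const})_+$ on $\{g>0\}$ and vanish elsewhere, so one dominates the other. Thus
\[
\|\chi-g_s\|_1=\left|\int\chi-\int g_s\right|\leq V(s')E(s',v)+\big||X_s|-|Y_s|\big|.
\]
Add the two bounds and divide by $V(s)$. It remains to note that
\[
\min\left\{1,\frac{\big||X_s|-|Y_s|\big|}{V(s)}\right\}\leq\inf_{v'}E(s,v')=O\big(\sqrt{\Delta(s)}\big)
\]
by \eqref{onelayer}.

(ii) We may assume that $v\neq o$. Let $z=(v,0)$, and let $X\subset X'$ be the closures of $X_s$ and $X_{s'}$. Then $\omega(s,v)=2|X\setminus(X+z)|/|X|$, and similarly for $s'$. Let $L$ be the length of a longest chord $[z_1,z_2]$ of $X'$ in the direction of $z$, and put $b=\min\{1,|z|/L\}$.

A chord of $X$ parallel to $z$ has length $l\leq L$, and a part of it of length $\min\{l,|z|\}\geq bl$ lies outside $X+z$. So $\omega(s,v)\geq2b$. If $b=1$ we are done. Otherwise $b(z_2-z_1)=z$, so
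\[
bz_2+(1-b)X'=z+bz_1+(1-b)X'\subset X'\cap(X'+z).
\]
Therefore $\omega(s',v)\leq2(1-(1-b)^d)\leq2db\leq d\,\omega(s,v)$.
\end{proof}

\begin{thebibliography}{FvHT25}

\bibitem[BB10]{BB10}
K.~M. Ball and K.~J. B\"or\"oczky.
Stability of the Pr\'ekopa-Leindler inequality.
{\em Mathematika}, 56(2):339--356, 2010.

\bibitem[BD21]{BD21}
K.~J. B\"or\"oczky and A.~De.
Stability of the Pr\'ekopa-Leindler inequality for log-concave functions.
{\em Adv. Math.}, 386:107810, 2021.

\bibitem[BFR23]{BFR23}
K.~J. B\"or\"oczky, A.~Figalli, and J.~P.~G. Ramos.
A quantitative stability result for the Pr\'ekopa-Leindler inequality for arbitrary measurable functions.
{\em Ann. Inst. H. Poincar\'e C}, 41(3):565--614, 2023.

\bibitem[BL76]{BL76}
H.~J. Brascamp and E.~H. Lieb.
On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation.
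{\em J. Funct. Anal.}, 22:366--389, 1976.

\bibitem[Bor75]{Bor75}
C.~Borell.
Convex set functions in $d$-space.
{\em Period. Math. Hungar.}, 6:111--136, 1975.

\bibitem[Chr12]{Chr12}
M.~Christ.
Near equality in the Brunn-Minkowski inequality.
arXiv:1207.5062, 2012.

\bibitem[Dub77]{Dub77}
S.~Dubuc.
Crit\`eres de convexit\'e et in\'egalit\'es int\'egrales.
{\em Ann. Inst. Fourier}, 27:135--165, 1977.

\bibitem[FJ17]{FJ17}
A.~Figalli and D.~Jerison.
Quantitative stability for the Brunn-Minkowski inequality.
{\em Adv. Math.}, 314:1--47, 2017. Numbering as in arXiv:1502.06513.

\bibitem[FMP09]{FMP09}
A.~Figalli, F.~Maggi, and A.~Pratelli.
A refined Brunn-Minkowski inequality for convex sets.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 26(6):2511--2519, 2009.

\bibitem[FR24]{FR24}
A.~Figalli and J.~P.~G. Ramos.
Improved stability versions of the Pr\'ekopa-Leindler inequality.
arXiv:2410.01122, 2024.

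\bibitem[FvHT23]{FvHT23}
A.~Figalli, P.~van Hintum, and M.~Tiba.
Sharp quantitative stability of the Brunn-Minkowski inequality.
arXiv:2310.20643, 2023.

\bibitem[FvHT24]{FvHT24}
A.~Figalli, P.~van Hintum, and M.~Tiba.
Sharp stability of the Brunn-Minkowski inequality via optimal mass transportation.
arXiv:2407.10932, 2024.

\bibitem[FvHT25]{FvHT25}
A.~Figalli, P.~van Hintum, and M.~Tiba.
Sharp quantitative stability for the Pr\'ekopa-Leindler and Borell-Brascamp-Lieb inequalities.
arXiv:2501.04656, 2025.

\bibitem[Gar02]{Gar02}
R.~J. Gardner.
The Brunn-Minkowski inequality.
{\em Bull. Amer. Math. Soc.}, 39(3):355--405, 2002.

\bibitem[GS17]{GS17}
D.~Ghilli and P.~Salani.
Quantitative Borell-Brascamp-Lieb inequalities for power concave functions.
{\em J. Convex Anal.}, 24(3):857--888, 2017.

\bibitem[MR26]{MR26}
J.~M. Machado and J.~P.~G. Ramos.
A height transportation approach to the quantitative Pr\'ekopa-Leindler inequality.
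arXiv:2611.03295, 2026.

\bibitem[Pet12]{Pet12}
G.~Petridis.
New proofs of Pl\"unnecke-type estimates for product sets in groups.
{\em Combinatorica}, 32(6):721--733, 2012.

\bibitem[RS17]{RS17}
A.~Rossi and P.~Salani.
Stability for Borell-Brascamp-Lieb inequalities.
In {\em Geometric Aspects of Functional Analysis: Israel Seminar (GAFA) 2014--2016}, pages 339--363. Springer, 2017.

\end{thebibliography}

\end{document}
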